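# A short proof of the pathwise hedging error formula

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the central result of C. Riga's thesis *Pathwise functional calculus and applications to continuous-time finance*: the formula for the error of the delta hedge of a path-dependent claim along a given price path, with the resulting robustness criterion. The proof rests on an exact Taylor identity for the discretely rebalanced hedge. We pass to the limit by bounded convergence, after a slightly delayed change of time to the quadratic variation clock. Neither the functional Itô formula nor stochastic integration is used, and one regularity assumption of the original statement is dropped.

## Introduction

A trader computes hedges in a model, but collects the profit or loss along the single path that the market produces. For European claims in diffusion models, El Karoui, Jeanblanc-Picqué and Shreve [8] showed that this profit is half the integral of the option's Gamma against the difference between the model's quadratic variation and the realized one. Föllmer's calculus [9] gives such statements a meaning path by path, as was exploited by Bick and Willinger [2] and, for discretely monitored claims, by Schied and Stadje [13].

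Riga [12, Proposition 4.2] extended the formula to general path-dependent claims. Her proof rests on three substantial results:

1. The change of variable formula of Cont and Fournié [5]. Its proof applies a lemma on vaguely convergent measures twice, to the second-order term and to the Taylor remainder.
2. The functional Itô formula for semimartingales.
3. The pricing equation on the support of the model [4, Theorem 5.6], which is derived from the functional Itô formula.

Later treatments of the first result, by Schied and Voloshchenko [14] and by Chiu and Cont [3], use the same lemma on measures. The short proof of the functional Itô formula by Levental, Schroder and Sinha [10] gives an almost sure identity, which says nothing about a prescribed path. Closest to us in spirit, Armstrong and Das [1] study the discrete profit and loss directly by Taylor expansion. They assume locally Lipschitz second derivatives and, for general path-dependent claims, a Gubinelli-type expansion.

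We assume none of the three results above, and we make three simplifications.

* The Taylor remainder is never separated from the second-order term, so there is one sum to study and no remainder to estimate.
* That sum converges by the bounded convergence theorem. The device is to delay the discrete quadratic variation clock by its own error. Every sampling time then lies to the left of its limit, which is exactly what left-continuity requires.
* Under the model, the discrete gains are already local martingales. This forces the hedging error to vanish on almost every model path. A single sequence of such paths then carries the pricing equation to the given one.

Several ingredients are borrowed. The horizontal and vertical splitting along step paths is due to Dupire [7] and to Cont and Fournié [5, 6], and the Lagrange remainder appears in [14]. Changing variables by inverse distribution functions is classical. Deriving a pricing equation from the vanishing of a finite variation martingale is the standard argument, used in [4]. We have not found the delayed clock in this literature.

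The note is organized as follows. Section 1 fixes the framework, Section 2 constructs the gain of the hedge, and Section 3 states and proves the main theorem. Section 4, which is not needed for that theorem, applies the same argument to paths with jumps.

## 1. The framework

For a càdlàg path $x:[0,T]\to\mathbb R$, let $x_t=x(t\wedge\cdot)$ and $x_t^e=x_t+e\mathbf 1_{[t,T]}$. Let $x_{t-}$ be the path equal to $x$ on $[0,t)$ and to $x(t-)$ on $[t,T]$. Stopped paths carry the distance
$$d_\infty\big((t,x),(t',x')\big)=\|x_t-x'_{t'}\|_\infty+|t-t'|.$$
A functional $F$ is *non-anticipative* if $F(t,x)=F(t,x_t)$. Its *horizontal derivative* $\mathcal DF(t,x)$, for $t<T$, is the right derivative at $h=0$ of $F(t+h,x_t)$. Its *vertical derivatives* $\nabla F(t,x)$ and $\nabla^2F(t,x)$ are the first two derivatives at $e=0$ of $F(t,x_t^e)$.

**Assumption 1.** The functional $F$ is non-anticipative, these derivatives exist everywhere, and:

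* **(F1)** $F,\nabla F,\nabla^2F$ are left-continuous: their values at $(t_n,x^n)$ tend to those at $(t,x)$ whenever $t_n\le t$ and $(t_n,x^n)\to(t,x)$ in $d_\infty$.
* **(F2)** $\mathcal DF(t,\cdot)$ is continuous in the supremum norm for each $t$.
* **(F3)** $\mathcal DF,\nabla F,\nabla^2F$ are bounded, uniformly in time, on the paths with values in any given compact set.
* **(F4)** $F$ is $d_\infty$-continuous on continuous stopped paths.

This is the condition $F\in\mathbb C^{1,2}_b(\mathcal W_T)\cap\mathbb C^{0,0}(\mathcal W_T)$ of [12], once an extension to càdlàg paths is fixed. The further hypothesis made there, that $\mathcal DF$ is left-continuous, will not be needed.

Let $\Omega=C([0,T],\mathbb R_+)$ with the supremum norm. Fix a sequence $\Pi=(\pi^n)$ of partitions $0=t_0<\dots<t_m=T$ whose mesh tends to $0$. We omit the index $n$ from partition points and write $\delta_i=\omega(t_{i+1})-\omega(t_i)$. A path $\omega\in\Omega$ belongs to $Q(\Pi)$ if
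$$q_n(s):=\sum_{i<m,\ t_i\le s}\delta_i^2\ \longrightarrow\ [\omega](s)\qquad\text{for all }s\in[0,T],$$
with $[\omega]$ continuous. The convergence is then uniform, because the $q_n$ are monotone.

The discrete hedge is that of [12, Section 3.5]. Define step paths by
$$y^0\equiv\omega(0),\qquad y^{i+1}=y^i+\delta_i\mathbf 1_{[t_i,T]}.$$
Thus $y^i$ equals $\omega(t_{j+1})$ on $[t_j,t_{j+1})$ for $j<i$, and $\omega(t_i)$ on $[t_i,T]$. In particular it is known at time $t_i$. The $n$-th hedge holds $\nabla F(t_i,y^i)$ shares on $(t_i,t_{i+1}]$, financed through a bond of constant price. Its gain is
$$G^n(t,\omega)=\sum_{i<m}\nabla F(t_i,y^i)\big(\omega(t_{i+1}\wedge t)-\omega(t_i\wedge t)\big).$$

If on $Q(\Pi)$ these positions converge pointwise to $\nabla F(t,\omega)$, and the gains converge pointwise to a function $G(t,\omega)$ continuous in $t$, then the delta hedge $(F(0,\cdot),\nabla F)$ is *self-financing* in the sense of [12]. The limit is the Föllmer integral $G(t,\omega)=\int_0^t\nabla F\,d^\Pi\omega$. The *hedging error* for a payoff $H$ is $F(0,\omega)+G(T,\omega)-H(\omega)$. The hedge is *robust* on a set of paths if the error is non-negative there.

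## 2. The gain of the delta hedge

**Lemma 1 (Delayed clock).** *Let $q_n,q$ be the distribution functions of finite measures on $[0,t]$, with $\varepsilon_n:=\sup|q_n-q|\to0$. Let $g_n,g$ be Borel functions, bounded by a common constant, such that*
$$g_n(s_n)\to g(s)\qquad\text{whenever } s_n\le s\text{ and } s_n\to s.$$
*Then $\int g_n\,dq_n\to\int g\,dq$.*

*Proof.* Let $\tau(v)=\min\{s:q(s)\ge v\}$ for $0<v\le q(t)$, and define $\tau_n$ likewise from $q_n$. The function $\tau$ is left-continuous and maps Lebesgue measure to $dq$, and similarly for $\tau_n$. Hence
$$\int g\,dq=\int_0^{q(t)}g(\tau(v))\,dv,\qquad \int g_n\,dq_n=\int_{\varepsilon_n}^{q_n(t)+\varepsilon_n}g_n\big(\tau_n(v-\varepsilon_n)\big)\,dv .$$
Fix $v\in(0,q(t))$. Since $q-\varepsilon_n\le q_n\le q+\varepsilon_n$, for large $n$ we have
$$\tau(v-2\varepsilon_n)\le\tau_n(v-\varepsilon_n)\le\tau(v).\tag{1}$$
So $\tau_n(v-\varepsilon_n)$ tends to $\tau(v)$ without exceeding it, and the integrands converge at $v$. The limits of integration converge as well, and bounded convergence concludes. ∎

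**Proposition 2 (Gain process).** *Under Assumption 1, the delta hedge is self-financing on $Q(\Pi)$. For all $\omega\in Q(\Pi)$ and $t\in[0,T]$,*
$$F(0,\omega)+G(t,\omega)-F(t,\omega)=-\int_0^t\mathcal DF(u,\omega)\,du-\frac12\int_0^t\nabla^2F(u,\omega)\,d[\omega](u).\tag{2}$$

*Proof.* Fix $t>0$, and let $\eta_n\to0$ be the modulus of continuity of $\omega$ evaluated at the mesh of $\pi^n$. Cut the partition at $t$, so that now $t_m=t$. This leaves $G^n(t,\omega)$ unchanged and alters $q_n$ on $[0,t]$ by at most $\eta_n^2$. Note that $\|y^i-\omega_{t_i}\|_\infty\le\eta_n$ for all $i$.

Taylor's formula for $e\mapsto F(t_i,y^i+e\mathbf 1_{[t_i,T]})$ gives $\theta_i\in[0,1]$ such that
$$F(t_i,y^{i+1})-F(t_i,y^i)=\nabla F(t_i,y^i)\,\delta_i+\tfrac12\gamma_i\delta_i^2,\qquad \gamma_i=\nabla^2F\big(t_i,\,y^i+\theta_i\delta_i\mathbf 1_{[t_i,T]}\big).$$
On $[t_i,t_{i+1}]$ the function $u\mapsto F(u,y^{i+1})$ is left-continuous and has the bounded right derivative $\mathcal DF(u,y^{i+1})$. It is therefore Lipschitz, and is the integral of this derivative. Also $y^{i+1}=y^m_u$ for $u\in[t_i,t_{i+1})$. Adding the vertical and horizontal increments gives the exact identity
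$$F(t,y^m)-F(0,\omega)=G^n(t,\omega)+\int_0^t\mathcal DF(u,y^m)\,du+\frac12\sum_{i<m}\gamma_i\delta_i^2.\tag{3}$$

Let $n\to\infty$. Since $y^m\to\omega_t$ uniformly, $F(t,y^m)\to F(t,\omega)$ by (F1). The integral tends to $\int_0^t\mathcal DF(u,\omega)\,du$ by (F2) and (F3).

The sum equals $\int g_n\,dq_n$, where $g_n=\gamma_i$ on $[t_i,t_{i+1})$ and $g_n(t)=\gamma_{m-1}$. These functions are uniformly bounded by (F3). Let $s_n\le s$ and $s_n\to s$. Then $g_n(s_n)$ is the value of $\nabla^2F$ at a time $t_i\le s$ tending to $s$, and at a path within $\eta_n$ of $\omega_{t_i}$. By (F1) it tends to $\nabla^2F(s,\omega)$, which is a bounded left-continuous function of $s$. By Lemma 1, the sum tends to $\int_0^t\nabla^2F\,d[\omega]$.

So $G^n(t,\omega)$ converges and (2) holds. The limit is continuous in $t$ by (2) and (F4). The position held at time $t$ is $\nabla F(t_{m-1},y^{m-1})$, which tends to $\nabla F(t,\omega)$ by (F1). ∎

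**Remark.** At the corresponding step, [5] and [14] invoke [5, Lemma 12] on the grounds that the integrands are uniformly bounded, left-continuous and pointwise convergent. For general measures these properties are not enough. Let $dq_n$ be the uniform probability on the midpoints of the intervals removed at stage $n$ of the Cantor construction, so that $q_n$ converges uniformly to the Cantor function. Let $g_n$ be continuous, $[0,1]$-valued, supported in those intervals and equal to $1$ at their midpoints. Then $g_n\to0$ everywhere, yet $\int g_n\,dq_n=1$. Lemma 1 thus also supplies a justification of that step.

## 3. The hedging error and robustness

**Assumption 2.** Under a probability $\mathbb P$ on $\Omega$, the coordinate process $S$ is a square-integrable martingale with $dS=\sigma S\,dW$, where $\sigma\ge0$ is adapted to the canonical filtration $(\mathcal F_t)$. The payoff satisfies $\mathbb E[H(S)^2]<\infty$, and
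$$F(t,S)=\mathbb E[H(S)\mid\mathcal F_t]\qquad dt\times d\mathbb P\text{-a.e.}$$

Put $a(t,x)=\sigma(t,x)^2x(t)^2$. The support $\operatorname{supp}\mathbb P$ consists of the paths all of whose neighbourhoods have positive probability. It has probability one.

Assumption 2 sees $H$ and $\sigma$ only up to null sets, whereas the theorem evaluates them on one path $\omega$. We therefore spell out two conventions that are tacit in [12]:

* **(C1)** $F(T,\omega)=H(\omega)$.
* **(C2)** For almost every $t$, the restriction of $a(t,\cdot)\nabla^2F(t,\cdot)$ to $\operatorname{supp}\mathbb P$ is continuous at $\omega$.

Both hold on the whole support if $H$ and the maps $\sigma(t,\cdot)$ are continuous. The remark after the proof shows that they cost no generality relative to [12] and cannot be omitted.

**Theorem 3 (Pathwise hedging error formula).** *Under Assumptions 1 and 2, let $\omega\in Q(\Pi)\cap\operatorname{supp}\mathbb P$, with the conventions (C1) and (C2). Then*
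$$F(0,\omega)+\int_0^T\nabla F\,d^\Pi\omega-H(\omega)=\frac12\int_0^T\sigma(t,\omega)^2\omega(t)^2\,\nabla^2F(t,\omega)\,dt-\frac12\int_0^T\nabla^2F(t,\omega)\,d[\omega](t).\tag{4}$$
*If $[\omega]$ is absolutely continuous, with realized volatility $\sigma^{\rm mkt}\ge0$ given by $d[\omega]=(\sigma^{\rm mkt})^2\omega^2\,dt$, the error equals*
$$\frac12\int_0^T\big(\sigma(t,\omega)^2-\sigma^{\rm mkt}(t,\omega)^2\big)\,\omega(t)^2\,\nabla^2F(t,\omega)\,dt.\tag{5}$$
*The delta hedge is therefore robust on any set of such paths along which, for almost every $t$, the quantities $\nabla^2F$ and $\sigma-\sigma^{\rm mkt}$ are both non-negative or both non-positive.*

Besides optional stopping, we use two textbook facts [11, Chapter IV, §1].

* **(M1)** Along partitions with vanishing mesh, the sums of squared increments of a continuous martingale converge to its bracket, uniformly in probability.
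* **(M2)** A continuous martingale of finite variation is constant.

*Proof.* Let $\ell=\mathcal DF+\frac12a\nabla^2F$. It suffices to show that $\ell(t,\omega)=0$ for almost every $t$. Indeed, (4) is then (2) at $t=T$ combined with (C1). Formula (5) is a substitution, and the sign condition makes its integrand non-negative.

*Model paths.* By (M1), there is a subsequence of $\Pi$ along which almost every path of $S$ has quadratic variation $\int_0^\cdot a(u,S)\,du$. Proposition 2, applied along this subsequence, gives almost surely
$$F(0,S)+\lim_nG^n(t,S)-F(t,S)=-\int_0^t\ell(u,S)\,du\qquad\text{for all }t.\tag{6}$$

The process $F(\cdot,S)$ is continuous and adapted. At a dense set of times it agrees with the uniformly integrable martingale $\mathbb E[H(S)\mid\mathcal F_t]$. Taking limits in $L^1$ shows that it is a martingale.

Let $\rho_k=\inf\{t:S(t)\ge k\}\wedge T$. By (F3), the positions taken before $\rho_k$ are bounded by a constant $C_k$. Hence $G^n(\cdot\wedge\rho_k,S)$ is a martingale, and orthogonality of increments gives
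$$\mathbb E\big[G^n(t\wedge\rho_k,S)^2\big]\le C_k^2\,\mathbb E[S(T)^2].$$
So these martingales converge in $L^1$ at each time, and their limit is a martingale.

Stopped at $\rho_k$, the left side of (6) is therefore a martingale. The right side is continuous, of finite variation and zero at time $0$. By (M2) it vanishes, and on each path $\rho_k=T$ for large $k$. Thus there is a set $\Omega_0\subset\operatorname{supp}\mathbb P$ of probability one such that, for each $x\in\Omega_0$, we have $\ell(t,x)=0$ for almost every $t$.

*The given path.* Every ball around $\omega$ has positive probability, so there are paths $x^j\in\Omega_0$ with $x^j\to\omega$. For $t$ outside a countable union of null sets, $\ell(t,x^j)=0$ for all $j$. Letting $j\to\infty$ and using (F2) and (C2), we get $\ell(t,\omega)=0$ for almost every $t$. ∎

**Remark (On the two conventions).** The proof in [12] uses (C1) directly. It also uses the equation $\ell=0$ on the whole support, quoted for coefficients of unspecified regularity. That equation implies (C2), by (F2). So Theorem 3 applies whenever that argument does.

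Without such conventions the formula is false. Take $\sigma\equiv1$, $S(0)=1$, $H(x)=x(T)^2$, $F(t,x)=e^{T-t}x(t)^2$ and $\omega\equiv1$. Both sides of (4) equal $e^T-1$. Resetting $\sigma(t,x)$ to $0$ when $t>0$ and $x_t\equiv1$ preserves Assumption 2, but makes the right side zero. Changing $H$ at $\omega$ alone changes only the left side.

Finally, continuity of $H$ implies (C1) on the support. Since paths are continuous, $\mathcal F_T$ is generated by the $\mathcal F_t$ with $t<T$. Martingale convergence then gives $F(T,S)=H(S)$ almost surely, and a set of probability one is dense in the support.

## 4. Paths with jumps

The delayed clock also handles jumps, without the separation into large and small jumps used in [5, 9]. We insert each increment at the end of its interval:
$$z^0\equiv\omega(0),\qquad z^{i+1}=z^i+\delta_i\mathbf 1_{[t_{i+1},T]}.$$
The hedge holds $\nabla F(t_{i+1},z^i)$ shares on $(t_i,t_{i+1}]$, a quantity known at time $t_i$. This discretization differs from the one used for càdlàg paths in [12]. Define the averaged Gamma
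$$\Gamma(t,x)=2\int_0^1(1-\theta)\,\nabla^2F\big(t,x_{t-}^{\theta\Delta x(t)}\big)\,d\theta .$$

**Proposition 4 (Càdlàg paths).** *Assume (F1)–(F3). Let $\omega$ be càdlàg, with $\sum_{t_i\le s}\delta_i^2$ converging for every $s$ to a càdlàg function $[\omega](s)$ such that $\Delta[\omega]=(\Delta\omega)^2$. Suppose each jump time of $\omega$ lies in $\pi^n$ for all large $n$. Then*
$$F(0,\omega)+\lim_n\sum_{i<m}\nabla F(t_{i+1},z^i)\,\delta_i-F(T,\omega)=-\int_0^T\mathcal DF(t,\omega)\,dt-\frac12\int_0^T\Gamma(t,\omega)\,d[\omega](t).$$

*Proof.* Put $z=z^m$ and $\tilde q_n(s)=\sum_{t_{i+1}\le s}\delta_i^2$. Telescoping as in (3), now with the integral form of the remainder, gives
$$F(T,z)-F(0,\omega)=\sum_{i<m}\nabla F(t_{i+1},z^i)\,\delta_i+\int_0^T\mathcal DF(u,z)\,du+\frac12\int\Gamma(s,z)\,d\tilde q_n(s).$$
Since the partitions eventually contain each jump time, $z\to\omega$ uniformly. This settles the left side and the $du$-integral.

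The function $\tilde q_n(s)$ differs from $\sum_{t_i\le s}\delta_i^2$ by at most one term, which tends to $0$. Also $\Delta\tilde q_n=(\Delta z)^2\to\Delta[\omega]$. So the monotone functions $\tilde q_n$ converge to $[\omega]$ pointwise together with their left limits, and hence uniformly.

Take $g_n=\Gamma(\cdot,z)$ and $g=\Gamma(\cdot,\omega)$. By (F1) and (F3), the hypothesis of Lemma 1 holds at every continuity point $s$ of $\omega$. At a jump time $s$ it holds for sequences eventually equal to $s$. The proof of the lemma needs no more. Indeed, if $s=\tau(v)$ is a jump time and $v>[\omega](s-)$, then (1) forces $\tau_n(v-\varepsilon_n)=s$ for large $n$. The excluded values $v=[\omega](s-)$ form a countable set. ∎

**Remark.** At a jump time,
$$\tfrac12\Gamma(t,\omega)\,\Delta\omega(t)^2=F(t,\omega_t)-F(t,\omega_{t-})-\nabla F(t,\omega_{t-})\,\Delta\omega(t).$$
This is the jump term of [12, Section 4.3], and it is a loss to the hedger when $\nabla^2F\ge0$. If $F(T,\omega)=H(\omega)$ and $\ell(\cdot,\omega)=0$ almost everywhere, we obtain (4) with $\Gamma$ in place of $\nabla^2F$ in the last integral. Here these two conditions must be assumed, because a discontinuous path lies outside the support of the model.

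## References

1. J. Armstrong and P. Das. An elementary approach to delta and gamma hedging, and the Black–Scholes PDE. arXiv:2601.08730, 2026.
2. A. Bick and W. Willinger. Dynamic spanning without probabilities. *Stochastic Process. Appl.* 50 (1994), 349–374.
3. H. Chiu and R. Cont. Causal functional calculus. *Trans. London Math. Soc.* 9 (2022). arXiv:1912.07951.
4. R. Cont. *Functional Itô calculus and functional Kolmogorov equations*. Lecture notes, Barcelona Summer School on Stochastic Analysis, 2012 (numbering as quoted in [12]).
5. R. Cont and D.-A. Fournié. Change of variable formulas for non-anticipative functionals on path space. *J. Funct. Anal.* 259 (2010), 1043–1072.
6. R. Cont and D.-A. Fournié. Functional Itô calculus and stochastic integral representation of martingales. *Ann. Probab.* 41 (2013), 109–133.
7. B. Dupire. Functional Itô calculus. *Quant. Finance* 19 (2019), 721–729 (preprint 2009).
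8. N. El Karoui, M. Jeanblanc-Picqué and S. E. Shreve. Robustness of the Black and Scholes formula. *Math. Finance* 8 (1998), 93–126.
9. H. Föllmer. Calcul d'Itô sans probabilités. *Séminaire de Probabilités XV*, Lecture Notes in Math. 850, Springer, 1981, 143–150.
10. S. Levental, M. Schroder and S. Sinha. A simple proof of functional Itô's lemma for semimartingales with an application. *Statist. Probab. Lett.* 83 (2013).
11. D. Revuz and M. Yor. *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, 1999.
12. C. Riga. *Pathwise functional calculus and applications to continuous-time finance*. PhD thesis, 2015. arXiv:1602.04523.
13. A. Schied and M. Stadje. Robustness of delta hedging for path-dependent options in local volatility models. *J. Appl. Probab.* 44 (2007), 865–879.
14. A. Schied and I. Voloshchenko. The associativity rule in pathwise functional Itô calculus. arXiv:1605.08861.
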